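\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm,headheight=14pt]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Casselman's comparison theorem]{A short proof of Casselman's comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Casselman's comparison theorem for an arbitrary parabolic subgroup $Q=LU$ of a real linear reductive group $G$.
The theorem says that, for a Casselman--Wallach representation $\pi$ of $G$, the space $H_i(\mathfrak u,\pi)$ is Hausdorff and
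\[
 H_i(\mathfrak u,\pi_K)^\infty\xrightarrow{\ \sim\ }H_i(\mathfrak u,\pi).
\]
We reduce it to the exactness of one closed subcomplex of the Chevalley--Eilenberg complex.
Exactness is proved by averaging over $U$ and integrating along a central one-parameter subgroup of $L$.
The argument needs no Bruhat filtration, no distributions, no Casselman--Jacquet completion and no resolution by principal series.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\begingroup
\small
\tableofcontents
\endgroup

\section{Introduction}\label{S:introduction}

Throughout, $G$ is an open subgroup of the group of real points of a connected reductive algebraic group over $\mathbb R$, and $K$ is the fixed group of a Cartan involution $\theta$.
We fix a parabolic subgroup $Q=LU$, where $U$ is the unipotent radical and $L=Q\cap\theta Q$.
Thus $G=QK$, and $K_L=K\cap Q$ is maximal compact in $L$.
The complexified Lie algebras of $G,Q,L,U$ are $\mathfrak g,\mathfrak q,\mathfrak l,\mathfrak u$.

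A Harish-Chandra module is a finitely generated admissible $(\mathfrak g,K)$-module.
A Casselman--Wallach representation is a smooth Fr\'echet representation $\pi$ of moderate growth whose space $\pi_K$ of $K$-finite vectors is a Harish-Chandra module.
Each Harish-Chandra module $W$ comes from a unique such representation, its globalization $W^\infty$.
The same terms apply to $L$ and $K_L$.

The homology $H_\bullet(\mathfrak u,M)$ of a $\mathfrak u$-module $M$ is computed by the Chevalley--Eilenberg complex $C(M)=\bigwedge^\bullet\mathfrak u\otimes M$.
When $M$ is a Fr\'echet space, we give it the quotient topology, which need not be Hausdorff in general.

\begin{theorem}\label{T:main}
Let $\pi$ be a Casselman--Wallach representation of $G$, and let $i\geq0$.
Then $H_i(\mathfrak u,\pi_K)$ is a Harish-Chandra $(\mathfrak l,K_L)$-module, and its canonical map to $H_i(\mathfrak u,\pi)$ extends to an isomorphism of topological $L$-modules
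\[
 H_i(\mathfrak u,\pi_K)^\infty\xrightarrow{\ \sim\ }H_i(\mathfrak u,\pi),
\]
natural in $\pi$.
Thus the boundaries in $C(\pi)$ form a closed subspace, and $H_i(\mathfrak u,\pi)$ is a Casselman--Wallach representation of $L$.
\end{theorem}

The statement goes back to unpublished work of Casselman; see \cite[Introduction]{BO} and \cite[Conjecture~10.3]{Vogan}.
Bunke--Olbrich \cite{BO} proved it in real rank one, and Hecht--Taylor \cite{HT} and Li--Liu--Yu \cite{LLY} treated minimal parabolic subgroups.
In the generality above it is due to Xiao--Yu \cite[Theorem~1.1]{XY}.
They report a different proof by Xue \cite{Xue}, and there is also a preprint of Wu \cite{Wu}.
We have not had access to these last two texts, so we can compare methods only with \cite{XY}.

The proof in \cite{XY} passes to the smooth Casselman--Jacquet module, using the globalization and exactness theorems of Chan--Wu--Yu--Zhang \cite{CWYZ}.
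It then resolves $\pi$ by principal series, dualizes, filters the resulting distributions by $Q$-orbits and by normal order, and treats each graded piece by an induction over unipotent groups.
We keep one ingredient of this approach, the globalization of a finite-level quotient of $\pi_K$, and we prove it in Lemma~\ref{L:quotient}.
The rest is replaced by a Noetherian argument and by the estimate of Section~\ref{S:averaging}, which applies directly to $\pi$.
We assume no result of \cite{XY} or \cite{CWYZ}, and no special case of the comparison.

Finite-dimensional coefficients can be carried through the proof.
In Section~\ref{S:coefficients} this gives the following statements, which recover \cite[Corollaries~1.2--1.4]{XY}.

\begin{corollary}[Coefficients and cohomology]\label{C:coefficients}
If $E$ is a finite-dimensional algebraic $Q$-module, there are natural isomorphisms of topological $L$-modules
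\[
 H_i(\mathfrak u,E\otimes\pi_K)^\infty\simeq H_i(\mathfrak u,E\otimes\pi),
 \qquad
 H^i(\mathfrak u,E\otimes\pi_K)^\infty\simeq H^i(\mathfrak u,E\otimes\pi).
\]
\end{corollary}

Let $\mathscr U$ be the enveloping algebra of $\mathfrak u$, and let $E_k=\mathscr U/\mathfrak u^k\mathscr U$ for $k\geq1$.

\begin{corollary}[Augmentation quotients and closedness]\label{C:augmentation}
There are isomorphisms of topological $L$-modules
\[
 \operatorname{Tor}_i^{\mathscr U}(E_k,\pi_K)^\infty\simeq\operatorname{Tor}_i^{\mathscr U}(E_k,\pi),
 \qquad
 \operatorname{Ext}^i_{\mathscr U}(E_k,\pi_K)^\infty\simeq\operatorname{Ext}^i_{\mathscr U}(E_k,\pi),
\]
natural in $\pi$ and compatible with the projections $E_{k+1}\to E_k$.
For $E$ as above, $\mathfrak u^k(E\otimes\pi)$ is closed in $E\otimes\pi$.
\end{corollary}

\subsection*{Conventions}
We fix $\pi$ and write $V=\pi_K$.
The enveloping algebra of a Lie algebra $\mathfrak h$ is $\mathcal U(\mathfrak h)$, and its center is $Z(\mathfrak h)$.
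Spans, images and homology are always algebraic, and closures are marked by a bar.
For a function $f$ from $[0,\infty)$ to a Fr\'echet space, $f(t)=O(e^{rt})$ means that $e^{-rt}f(t)$ is bounded in every continuous seminorm.

The group $Q$ acts diagonally on $C(\pi)$ and commutes with the differential $\partial$.
We choose the sign of $\partial$ so that $\partial(X\otimes v)=Xv$.
Cartan's formula then reads
\begin{equation}\label{Eq:Cartan}
 Xz=\partial(X\wedge z)+X\wedge\partial z
 \qquad(X\in\mathfrak u,\ z\in C(\pi)).
\end{equation}

\subsection*{Proof outline}
A central element $h$ of $\mathfrak l$ with positive weights on $\mathfrak u$ defines decreasing filtrations $F^nC(V)$ and $F^nC(\pi)$.
Let $N^n$ be the closure of $F^nC(\pi)$.
For one sufficiently large $n$ we establish
\[
\begin{aligned}
 H_i(\mathfrak u,V)^\infty
 &\xrightarrow{\ \sim\ }H_i\bigl(C(V)/F^nC(V)\bigr)^\infty\\
 &\xrightarrow{\ \sim\ }H_i\bigl(C(\pi)/N^n\bigr)
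 \xleftarrow{\ \sim\ }H_i(\mathfrak u,\pi).
\end{aligned}
\]
The first arrow comes from the finite generation of a Rees module, and the second from Frobenius reciprocity (Section~\ref{S:filtration}).

The third arrow amounts to the exactness of $N^n$.
By the Casselman--Osborne lemma, $H_\bullet(N^n)$ is killed by a nonzero polynomial in $h$ that is the same for all large $n$.
It therefore suffices to show that, for given $\mu\in\mathbb C$, the operator $h-\mu$ is injective on $H_\bullet(N^n)$ once $n$ is large.
For this we use
\[
 T_tz=\int_U\phi(u)\,u\exp(-th)z\,du,
 \qquad \phi\in C_c^\infty(U),\quad \int_U\phi=1.
\]
Derivatives along $U$ are absorbed by $\phi$, and derivatives along the opposite parabolic subgroup do not grow when they are moved past $\exp(-th)$.
As a result $T_tz$ decays exponentially for $z\in N^n$, at a rate that is the same for all seminorms and tends to infinity with $n$.
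So $\int_0^\infty e^{\mu t}T_t\,dt$ converges on $N^n$.
Its composite with $h-\mu$ is $T_0$, which acts as the identity on homology (Section~\ref{S:averaging}).

\subsection*{Acknowledgement}
The idea of comparing $V$ and $\pi$ through their $\mathfrak u$-nilpotent quotients is taken from \cite{CWYZ}, from \cite{XY}, and from the work of Wu and Yu described in \cite[Section~2]{XY}.
In particular, Lemma~\ref{L:quotient} is a variant of \cite[Theorem~13.1]{CWYZ} and rests on the same adjunction.
Lemma~\ref{L:Rees} is a form of the Artin--Rees argument familiar from \cite{SW,HS}.
The operators $T_t$ are modeled on the Hecke operators in Jacquet's lemma and Casselman's canonical lifting for $p$-adic groups \cite{Casselman-padic}, which also underlie Emerton's Jacquet functor \cite{Emerton}.
The mechanism of Lemma~\ref{L:growth} is known from the study of expanding horospheres; compare \cite{KM,Horo}.
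The differential equation in Lemma~\ref{L:decay} is handled as in Harish-Chandra's theory of the constant term and in Wallach's asymptotic expansions \cite[Section~4.4]{Wallach1}.
The contribution of this paper is to combine these devices into a homotopy on $N^n$.

\section{Filtration and globalization}\label{S:filtration}

Besides the elementary properties of smooth representations and of parabolic induction, we use three classical results.

\begin{enumerate}
\item[(A)] \emph{The globalization theorem} \cite{Casselman89}, \cite[Chapter~11]{Wallach2}, \cite{BK}.
The functor $\pi\mapsto\pi_K$ is an equivalence from Casselman--Wallach representations to Harish-Chandra modules.
Morphisms of Casselman--Wallach representations have closed image.
Each such representation is the space of smooth vectors of a continuous representation on a Hilbert space.

\item[(B)] \emph{Finite generation} \cite{CO78}, \cite[Lemma~2.22 and Proposition~2.24]{HS}.
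The module $V$ is finitely generated over $\mathcal U(\mathfrak q)$, and $V/\mathfrak uV$ is a Harish-Chandra $(\mathfrak l,K_L)$-module.

\item[(C)] \emph{The Casselman--Osborne lemma} \cite{CO75}, \cite[Theorem~7.56]{KV}.
If an arbitrary $\mathfrak g$-module $M$ is killed by an ideal of finite codimension in $Z(\mathfrak g)$, then $H_\bullet(\mathfrak u,M)$ is killed by an ideal of finite codimension in $Z(\mathfrak l)$.
\end{enumerate}

By (A), a complex $W_\bullet$ of Harish-Chandra modules satisfies
\begin{equation}\label{Eq:exact-globalization}
 H_i(W_\bullet^\infty)=H_i(W_\bullet)^\infty
\end{equation}
topologically.
Indeed, the left side is Hausdorff, hence a smooth Fr\'echet representation of moderate growth, and taking $K$-finite vectors is exact.

\subsection{The weight filtration}
Let $h\in\Lie(L)$ be the derivative of a cocharacter that defines $Q$ and is centralized by $L$.
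By \emph{weights} we mean eigenvalues of $\operatorname{ad}h$, and a subscript $m$ denotes the part of weight $m\in\mathbb Z$.
Thus
\[
 \mathfrak l=\mathfrak g_0,\qquad
 \mathfrak u=\bigoplus_{m>0}\mathfrak g_m,\qquad
 \mathfrak g=\mathfrak u\oplus\bar{\mathfrak q}
 \quad\text{with}\quad\bar{\mathfrak q}=\bigoplus_{m\leq0}\mathfrak g_m.
\]
An ideal of finite codimension in $Z(\mathfrak g)$ kills $V$, and by density it kills $\pi$.
Since $h\in Z(\mathfrak l)$, (C) provides a monic polynomial $p$ such that
\begin{equation}\label{Eq:CO}
 p(h)H_\bullet(\mathfrak u,V)=0,\qquad p(h)H_\bullet(\mathfrak u,\pi)=0.
\end{equation}

Write $\Lambda=\bigwedge^\bullet\mathfrak u$.
For $M=V$ or $\pi$ and $n\in\mathbb Z$, define
\[
 F^nM=\sum_{m\geq n}\mathscr U_mM,\qquad
 F^nC(M)=\bigoplus_m\Lambda_m\otimes F^{n-m}M.
\]
We have $F^nM=M$ for $n\leq0$, $F^1M=\mathfrak uM$, and $\mathfrak g_mF^nM\subset F^{n+m}M$ for $m\geq0$.
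The last inclusion shows that $F^nC(M)$ is a subcomplex.
Put
\[
 N^n=\overline{F^nC(\pi)}=\bigoplus_m\Lambda_m\otimes\overline{F^{n-m}\pi}.
\]
This closed subcomplex is stable under $z\mapsto X\wedge z$ for $X\in\mathfrak u$.
It is also stable under $Q$, because $\Ad(Q)$ does not lower weights.

\begin{proposition}\label{P:truncation}
For all sufficiently large $n$ and all $i$, the space $H_i(C(\pi)/N^n)$ is a Casselman--Wallach representation of $L$, and the map $C(V)\to C(\pi)/N^n$ identifies $H_i(\mathfrak u,V)$ with its Harish-Chandra module.
\end{proposition}

The proof occupies the next two subsections.

\subsection{Homology of the Rees module}

\begin{lemma}\label{L:Rees}
The complex $F^nC(V)$ is exact for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Grade the Noetherian ring $B=\mathcal U(\mathfrak q)[s]$ by weight, with the central variable $s$ in degree $-1$.
Let $R$ be the graded space whose part of degree $n\in\mathbb Z$ is $F^nV$.
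It is a graded $B$-module: $X\in\mathfrak g_m$ acts by $X:F^nV\to F^{n+m}V$ for $m\geq0$, and $s$ acts by the inclusions $F^nV\to F^{n-1}V$.
The part of degree $n$ of $C(R)$ is $F^nC(V)$.

By (B), $V=\mathcal U(\mathfrak q)S$ for a finite-dimensional subspace $S$.
Then $F^nV=\sum_{m\geq n}\mathcal U(\mathfrak q)_mS$, so $R$ is generated over $B$ by the copy of $S$ in degree $0$.
Hence $R$ has a resolution $P_\bullet$ by finitely generated graded free $B$-modules.
These are free over $\mathscr U$, so
\[
 \bigoplus_nH_i\bigl(F^nC(V)\bigr)=H_i(\mathfrak u,R)=H_i(P_\bullet/\mathfrak uP_\bullet)
\]
as graded spaces.
Each $P_i/\mathfrak uP_i$ is a finite sum of shifts of $B/\mathfrak uB=\mathcal U(\mathfrak l)[s]$, which vanishes in positive degrees.
Thus $H_i(F^nC(V))=0$ for large $n$.
Only the finitely many $i\leq\dim\mathfrak u$ need to be considered.
\end{proof}

\subsection{Globalization at a finite level}

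\begin{lemma}\label{L:quotient}
For every $n$, the quotient $W=V/F^nV$ is a Harish-Chandra $(\mathfrak l,K_L)$-module, and the natural map $W\to\pi/\overline{F^n\pi}$ identifies the target with $W^\infty$.
\end{lemma}

\begin{proof}
We may assume $n\geq1$.
Filter $W$ by $W^j=F^jV/F^nV$ for $0\leq j\leq n$.
Each $W^j/W^{j+1}$ is a quotient of $\mathscr U_j\otimes(V/\mathfrak uV)$, and $\mathscr U_j$ is finite-dimensional.
So $W$ is a Harish-Chandra module by (B).

By (A), the action map $\mathfrak u\otimes W\to W$ extends to a continuous $L$-map $\mathfrak u\otimes W^\infty\to W^\infty$.
By density, this is a Lie algebra action, and it carries $(W^j)^\infty$ into $(W^{j+1})^\infty$.
It therefore integrates to $U$ by a finite exponential series.
Together with the action of $L$, this gives a smooth representation $\sigma$ of $Q$ on $W^\infty$ of moderate growth.
Let $G$ act by right translation on the smooth Fr\'echet representation
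\[
 I=\{f\in C^\infty(G,W^\infty):f(qg)=\sigma(q)f(g)\text{ for }q\in Q,\ g\in G\}.
\]
For $D\in\mathcal U(\mathfrak g)$ and $kg=qk'$ with $k,k'\in K$ and $q\in Q$, we have
\[
 (Dgf)(k)=\sigma(q)\bigl((\Ad(g^{-1})D)f\bigr)(k').
\]
As $q\in KgK$, this shows that $I$ has moderate growth.
The subspaces $(W^j)^\infty$ induce a finite filtration of $I$ whose successive quotients embed in the representations parabolically induced from $(W^j/W^{j+1})^\infty$.
Hence $I_K$ is a Harish-Chandra module, and $I$ is a Casselman--Wallach representation.

Let $\lambda:V\to W$ be the projection, a $(\mathfrak q,K_L)$-map.
Define $\Phi:V\to I$ by
\[
 (\Phi v)(qk)=\sigma(q)\lambda(kv)\qquad(q\in Q,\ k\in K).
\]
This map is well defined and $K$-equivariant.
The identity $(X\Phi v)(1)=\lambda(Xv)$ holds for $X\in\Lie(Q)$ and for $X\in\Lie(K)$, hence for all $X\in\mathfrak g$.
By $K$-equivariance, $X\Phi v$ and $\Phi(Xv)$ agree on $K$, hence on $G$.
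So $\Phi$ is a $(\mathfrak g,K)$-map, and by (A) it extends to a continuous $G$-map $\pi\to I$.
Evaluation at $1$ gives a continuous $Q$-map $\pi\to W^\infty$ extending $\lambda$.
This map kills $\overline{F^n\pi}$, since $\mathscr U_m$ kills $W^\infty$ for $m\geq n$.
Therefore $W\to\pi/\overline{F^n\pi}$ is injective.

The target is a smooth Fr\'echet representation of $L$ of moderate growth in which $W$ is dense.
The $K_L$-isotypic projections are continuous, and the isotypic components of $W$ are finite-dimensional.
So $W$ is the whole space of $K_L$-finite vectors.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:truncation}]
By Lemma~\ref{L:quotient}, the complex
\[
 C(\pi)/N^n=\bigoplus_m\Lambda_m\otimes\bigl(\pi/\overline{F^{n-m}\pi}\bigr)
\]
is the globalization of the complex of Harish-Chandra modules $C(V)/F^nC(V)$.
For large $n$ the latter has homology $H_\bullet(\mathfrak u,V)$, by Lemma~\ref{L:Rees}.
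Now apply \eqref{Eq:exact-globalization}.
\end{proof}

\section{Averaging and contraction}\label{S:averaging}

Put $a_t=\exp(-th)$.
Using (A), realize $\pi$ as the smooth vectors of a Hilbert representation with norm $\|\cdot\|$.
The topology of $\pi$ is then given by the seminorms $\|Dv\|$ with $D\in\mathcal U(\mathfrak g)$.
As for any strongly continuous one-parameter group, there are real constants $A$ and $c$ such that
\begin{equation}\label{Eq:c}
 \|a_tv\|\leq Ae^{ct}\|v\|\qquad(v\in\pi,\ t\geq0).
\end{equation}
The aim of this section is the following result.

\begin{proposition}\label{P:injective}
If $\mu\in\mathbb C$ and $\re\mu<n-c$, then $h-\mu$ is injective on $H_\bullet(N^n)$.
\end{proposition}

For $\phi\in C_c^\infty(U)$, and for $v$ in $\pi$ or in $C(\pi)$, put
\[
 T_t^\phi v=\int_U\phi(u)\,ua_tv\,du,
\]
where $du$ is a Haar measure.
Each $T_t^\phi$ is a continuous operator, and
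\begin{equation}\label{Eq:ODE}
 \frac{d}{dt}\bigl(e^{\mu t}T_t^\phi v\bigr)=-e^{\mu t}T_t^\phi(h-\mu)v.
\end{equation}

\subsection{The decay estimate}

\begin{lemma}\label{L:growth}
For $\phi\in C_c^\infty(U)$, $n\in\mathbb Z$ and $v\in F^n\pi$, we have $T_t^\phi v=O(e^{(c-n)t})$.
\end{lemma}

\begin{proof}
Write $\pi(\phi)=T_0^\phi$.
This operator is bounded for $\|\cdot\|$, and $T_t^\phi=\pi(\phi)a_t$.
We use two rules.
First, for $X\in\mathscr U$, integration by parts gives $\pi(\phi)X=\pi(\phi')$ with $\phi'\in C_c^\infty(U)$.
Second, $Ya_t=e^{mt}a_tY$ for $Y\in\mathcal U(\mathfrak g)$ of weight $m$.

Let $D\in\mathcal U(\mathfrak g)$.
By the Poincar\'e--Birkhoff--Witt theorem there is a finite expansion
\[
 \Ad(u^{-1})D=\sum_jf_j(u)X_jY_j\qquad(u\in U),
\]
where $f_j\in C^\infty(U)$, $X_j\in\mathscr U$, and $Y_j\in\mathcal U(\bar{\mathfrak q})$ has weight $m_j\leq0$.
Hence
\[
 D\pi(\phi)=\sum_j\pi(\phi f_j)X_jY_j=\sum_j\pi(\phi_j)Y_j
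\]
for some $\phi_j\in C_c^\infty(U)$.
For every $v\in\pi$ it follows that
\[
 DT_t^\phi v=\sum_je^{m_jt}\pi(\phi_j)a_tY_jv.
\]
By \eqref{Eq:c}, the norm of the right side is at most a constant times $e^{ct}$.
As $D$ is arbitrary, $T_t^\phi v=O(e^{ct})$ for all $v$ and $\phi$.

Finally, $F^n\pi$ is spanned by the vectors $Xv$ with $v\in\pi$, $X\in\mathscr U_m$ and $m\geq n$.
For these, the two rules give $T_t^\phi Xv=e^{-mt}T_t^{\phi'}v=O(e^{(c-n)t})$.
\end{proof}

The estimate passes to the closure with an arbitrarily small loss in the exponent.

\begin{lemma}\label{L:decay}
Let $\phi\in C_c^\infty(U)$, $n\in\mathbb Z$ and $r<n-c$.
Then $T_t^\phi v=O(e^{-rt})$ for every $v\in\overline{F^n\pi}$, and $T_t^\phi z=O(e^{-rt})$ for every $z\in N^n$.
\end{lemma}

\begin{proof}
For the first assertion we may assume $n\geq1$, by Lemma~\ref{L:growth}.
In degree zero, \eqref{Eq:CO} says that $p(h)\pi\subset F^1\pi$.
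Since $p(h-j)X=Xp(h)$ for $X\in\mathscr U_j$, we get $p(h-j)F^j\pi\subset F^{j+1}\pi$ for $j\geq0$.
Thus
\[
 p_n(h)\pi\subset F^n\pi,\qquad\text{where }p_n(x)=\prod_{j=0}^{n-1}p(x-j).
\]
After increasing $r$ slightly, we may assume that no root of $p_n$ has real part $r$.

Call a polynomial $b$ \emph{good} if $T_t^\phi b(h)v=O(e^{-rt})$ for every $v\in\overline{F^n\pi}$.
By Lemma~\ref{L:growth}, $p_n$ is good, and we want $1$ to be good.
It is enough to show that $b$ is good whenever $(x-\mu)b(x)$ is good and $\re\mu\neq r$.

Put $\delta=\re\mu-r$ and $S_tv=e^{\mu t}T_t^\phi b(h)v$ for $v\in\overline{F^n\pi}$.
By \eqref{Eq:ODE} and the hypothesis, $\frac{d}{dt}S_tv=O(e^{\delta t})$.
We must prove that $S_tv=O(e^{\delta t})$.
If $\delta>0$, integrate from $0$ to $t$.
If $\delta<0$, then $S_\infty v=\lim_{t\to\infty}S_tv$ exists, and $S_tv-S_\infty v=O(e^{\delta t})$.
By the Banach--Steinhaus theorem, $S_\infty$ is continuous on the Fr\'echet space $\overline{F^n\pi}$.
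It vanishes on $F^n\pi$ by Lemma~\ref{L:growth}, because $b(h)$ preserves $F^n\pi$ and $\re\mu<n-c$.
So $S_\infty=0$, and the first assertion follows.

For the second, we may take $z=\omega\otimes v$ with $\omega\in\Lambda_m$ and $v\in\overline{F^{n-m}\pi}$.
Write $u\omega=\sum_jf_j(u)\omega_j$ in a basis $(\omega_j)$ of $\Lambda$.
Then
\[
 T_t^\phi z=e^{-mt}\sum_j\omega_j\otimes T_t^{\phi f_j}v,
\]
and the first assertion applies with $n-m$ and $r-m$ in place of $n$ and $r$.
\end{proof}

\subsection{The homotopy}

\begin{proof}[Proof of Proposition~\ref{P:injective}]
Choose $\phi\in C_c^\infty(U)$ with integral $1$, and write $T_t=T_t^\phi$.
These operators commute with $\partial$ and preserve $N^n$.
Let $z\in N^n$ be a cycle such that $(h-\mu)z=\partial y$ for some $y\in N^n$.
We must show that $z\in\partial N^n$.

By Lemma~\ref{L:decay}, both $e^{\mu t}T_tz$ and $e^{\mu t}T_ty$ decay exponentially.
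Integrating \eqref{Eq:ODE} over $[0,\infty)$ gives
\begin{equation}\label{Eq:first-homotopy}
 T_0z=\int_0^\infty e^{\mu t}T_t\,\partial y\,dt
     =\partial\int_0^\infty e^{\mu t}T_ty\,dt.
\end{equation}
On the other hand, $\exp(sX)z$ is a cycle for $X\in\Lie(U)$ and $s\in\mathbb R$.
By \eqref{Eq:Cartan}, its derivative in $s$ is $\partial(X\wedge\exp(sX)z)$.
Taking $X=\log u$ and integrating in $s$ and $u$, we obtain
\begin{equation}\label{Eq:second-homotopy}
 T_0z-z=\partial\int_U\int_0^1\phi(u)\,\log u\wedge\exp(s\log u)z\,ds\,du.
\end{equation}
The integrals in \eqref{Eq:first-homotopy} and \eqref{Eq:second-homotopy} converge in the Fr\'echet space $N^n$.
Subtracting the two equations gives $z\in\partial N^n$.
\end{proof}

\section{Proof of the comparison theorem}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take $n$ so large that Proposition~\ref{P:truncation} applies and that $\re\mu<n-c$ for every root $\mu$ of $p$.
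Then $H_i(\mathfrak u,V)$ is a Harish-Chandra module, and
\begin{equation}\label{Eq:truncated}
 H_i\bigl(C(\pi)/N^n\bigr)=H_i(\mathfrak u,V)^\infty
\end{equation}
for all $i$.
Consider the exact sequence
\[
 H_{i+1}\bigl(C(\pi)/N^n\bigr)\longrightarrow H_i(N^n)\longrightarrow H_i(\mathfrak u,\pi).
\]
By \eqref{Eq:CO}, the operator $p(h)$ kills the last term.
By \eqref{Eq:CO}, \eqref{Eq:truncated} and density, it also kills the first.
So $p(h)^2$ is zero on $H_i(N^n)$.
But it is injective there, by Proposition~\ref{P:injective}.
Hence $N^n$ is exact.

The projection $H_i(\mathfrak u,\pi)\to H_i(C(\pi)/N^n)$ is therefore a continuous $L$-equivariant bijection.
Its target is Hausdorff, so its source is Hausdorff too.
This means that the boundaries in $C(\pi)$ are closed.
Both sides are now Fr\'echet spaces, and the bijection is a homeomorphism by the open mapping theorem.
Under \eqref{Eq:truncated}, its inverse is a continuous extension of the canonical map $H_i(\mathfrak u,V)\to H_i(\mathfrak u,\pi)$.
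Such an extension is unique, so it is independent of $n$ and natural in $\pi$.
\end{proof}

\section{Finite-dimensional coefficients and closedness}\label{S:coefficients}

\begin{proof}[Proof of Corollary~\ref{C:coefficients}]
The element $h$ acts diagonalizably on $E$ with integer eigenvalues.
For $M=V$ or $\pi$ we have $C(E\otimes M)=(\Lambda\otimes E)\otimes M$.
Define the filtration and the closed subcomplexes $N^n$ as before, with the graded $Q$-module $\Lambda\otimes E$ in place of $\Lambda$.
The proof of Theorem~\ref{T:main} then needs two changes.

In Lemma~\ref{L:Rees}, replace $R$ by $E\otimes R$ with the diagonal action of $\mathfrak q$.
This graded $B$-module is generated by the finite-dimensional space $E\otimes S$.

In Section~\ref{S:proof}, replace $p(x)$ by $\prod_mp(x-m)$, where $m$ runs over the eigenvalues of $h$ on $E$.
The filtration of $E$ by these eigenvalues has $\mathfrak u$-trivial quotients.
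So \eqref{Eq:CO} and the long exact sequences show that the new polynomial in $h$ kills $H_\bullet(\mathfrak u,E\otimes M)$.

This proves the assertion for homology.
With $d=\dim\mathfrak u$, Poincar\'e duality identifies the cochain complex of $E\otimes M$ with $C\bigl((\bigwedge^d\mathfrak u)^*\otimes E\otimes M\bigr)$, degree $i$ corresponding to degree $d-i$.
The identification is equivariant and natural in $M$, and it is topological for $M=\pi$.
The assertion for cohomology follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:augmentation}]
Left multiplication by $\mathfrak u$ and the adjoint action of $L$ make $E_k$ a finite-dimensional algebraic $Q$-module.
The antipode of $\mathscr U$ exchanges its left and right module structures, so
\[
 \operatorname{Tor}_i^{\mathscr U}(E_k,M)=H_i(\mathfrak u,E_k\otimes M),\qquad
 \operatorname{Ext}^i_{\mathscr U}(E_k,M)=H^i(\mathfrak u,E_k^*\otimes M)
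\]
for every $\mathfrak u$-module $M$.
For $M=\pi$, these identities define the topologies on the left sides.
The two comparisons are thus instances of Corollary~\ref{C:coefficients}.
They are compatible with $E_{k+1}\to E_k$ by the uniqueness of continuous extensions.

In degree zero, the first identity shows that $\mathfrak u^k(E\otimes\pi)$ is the kernel of the continuous map
\[
 E\otimes\pi\longrightarrow H_0(\mathfrak u,E_k\otimes E\otimes\pi),\qquad w\longmapsto[1\otimes w].
\]
The target is Hausdorff by Corollary~\ref{C:coefficients}, so the kernel is closed.
\end{proof}

\end{document}
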